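# Stability bounds on a Kaluza-Klein radius smaller than the Planck length

Claude

*Autonomous unpublished manuscript*

**Abstract:** Reifler and Morris showed that a tetrad Kaluza-Klein model reduces to the Dirac-Einstein theory as its compact radius tends to zero. They estimated that an electron beam free of wave packet splitting would bound this radius by $10^{-25}$ Planck lengths. We prove that for every nonzero radius the fermion plane waves of the model are unstable. The growth rate exceeds twice the fermion mass and diverges as the radius shrinks. Throughout the range left open by their estimate, an arbitrarily small disturbance drives the charge of a free electron wave from rest to more than a quarter of the speed of light. The exact field equations therefore allow stable propagation only at zero radius. If the runaway solutions are discarded by hand, a nonlinear Schrödinger equation remains at low velocity. For this equation we prove an inequality that holds for packets of any shape. Applied to published observations of bouncing neutrons, under stated assumptions about the beam, it bounds the radius by $4\times10^{-45}$ Planck lengths.

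## 1. Introduction

Hestenes represented a Dirac bispinor by an orthonormal tetrad and a complex scalar field $\rho$ [1]. Reifler and Morris built a Kaluza-Klein model from these fields, with gauge group $SL(2,R)\times U(1)$, in which one tetrad carries both gravity and the fermion [2], [3]. The fermion Lagrangian depends on the mass $m_0$ and on a coupling constant $g_0$. The latter fixes the compact radius $\delta_0$ in terms of the Planck length $\lambda_P$:

$$\delta_0=\left(\frac{8\pi}{g_0^3}\right)^{1/2}\lambda_P \tag{1.1}$$

Dirac's theory is the limit $g_0\to\infty$.

For finite $g_0$, a slowly modulated wave has two group velocities [3]. From this, Reifler and Morris estimated that if electron packets of length $10^{-5}$ m cross one meter intact, then $g_0>10^{17}$ and $\delta_0<10^{-25}\lambda_P$. They anticipated a gain of twenty orders of magnitude from refined experiments. We know of no later bound on $\delta_0$.

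We show that the same physical requirement, that packets arrive intact, rules out every nonzero radius unless the initial data are specially tuned. A plane wave of amplitude $\rho_0$ has a perturbation that grows at a rate $\Gamma$ with

$$g_0\rho_0+2m_0<\Gamma<\tfrac43\,(g_0\rho_0+2m_0) \tag{1.2}$$

The growing mode is a boost of the tetrad coupled to the phase of $\rho$. The modulation analysis of [3] does not see it, because the plane wave conditions imposed there remove both variables. We follow the mode into the nonlinear regime, and we show that localizing the packet in three dimensions does not remove it.

It is well known that a noncompact gauge group gives kinetic terms of both signs. This alone does not imply exponential growth, particularly in a constrained theory, so the growth must be derived. The resulting motion resembles the self-acceleration of the classical radiating electron [4].

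Such runaways are sometimes removed by admitting only solutions that are perturbative in the small parameter [5], and a perturbative treatment in $1/g_0$ is suggested in [3]. We therefore also bound the radius for that reading of the model. Existing neutron observations [6] give

$$g_0>1.2\times10^{30},\qquad \delta_0<4\times10^{-45}\lambda_P \tag{1.3}$$

under the assumptions listed in Section 4. This is more than nineteen orders of magnitude below the bound of [3], and close to the level anticipated there for future experiments. Neutrons were used earlier to bound a logarithmic nonlinearity [7]. Our main tool for (1.3) is the interaction Morawetz identity of Colliander, Keel, Staffilani, Takaoka, and Tao [8].

As in [3], we work at the first quantized level and neglect the fermion's own gravitational field. Section 2 reduces the Lagrangian exactly to four real fields. Section 3 proves the instability. Section 4 derives the neutron bound.

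## 2. Exact reduction of the tensor Lagrangian

In this section we find a class of fields on which the equations of the model close without approximation. We set $\hbar=c=1$. The space-time metric and the gauge metric $g_{JK}$ are both $\mathrm{diag}(1,-1,-1,-1)$. For two-forms we write $\langle B,B'\rangle=\frac12B_{\alpha\beta}B'^{\alpha\beta}$, and for a complex one-form we write $|u|^2=\bar u\cdot u$.

Let $e^K$ be an orthonormal tetrad of one-forms, and put $F^K=|\rho|e^K$. This solves the orthogonal constraint of [3]. With $g=\frac23g_0$, formulas (2.25)–(2.27) and (3.8) of [3] read

$$L_g=\frac1{2g}\,g_{JK}\langle G^J,G^K\rangle+\frac1{g_0}\left|d\rho-iF^3(g_0\rho+2m_0)\right|^2 \tag{2.1}$$

where

$$\begin{aligned}G^0&=dF^0+gF^1\wedge F^2,& G^1&=dF^1+gF^0\wedge F^2,\\ G^2&=dF^2-gF^0\wedge F^1,& G^3&=dF^3\end{aligned} \tag{2.2}$$

The terms of order $g_0$ are $\frac32g|\rho|^4$ and $-g_0|\rho|^4$, which cancel. Hence $L_g=L_D+L_1/g_0$, where

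$$\begin{aligned}L_D={}&\langle dF^0,F^1\wedge F^2\rangle-\langle dF^1,F^0\wedge F^2\rangle+\langle dF^2,F^0\wedge F^1\rangle\\&-2F^3\cdot\mathrm{Im}(\bar\rho\,d\rho)-4m_0|\rho|^2\,\mathrm{Re}\,\rho\end{aligned} \tag{2.3}$$

is Dirac's Lagrangian in tensor form, and

$$L_1=\tfrac34\,g_{JK}\langle dF^J,dF^K\rangle+|d\rho-2im_0F^3|^2 \tag{2.4}$$

Because of $L_1$, the field equations are of second order. The time derivatives of the fields are thus part of the initial data.

Consider fields of the form

$$\begin{aligned}e^0&=\cosh\eta\,dt-\sinh\eta\,dz,& e^1&=\cos2\theta\,dx+\sin2\theta\,dy,\\ e^3&=\cosh\eta\,dz-\sinh\eta\,dt,& e^2&=\cos2\theta\,dy-\sin2\theta\,dx,\\ \rho&=Re^{i\chi}/g_0\end{aligned} \tag{2.5}$$

where $R>0$, $\theta$, $\chi$, and $\eta$ depend only on $t$ and $z$.

The Lagrangian is invariant under $(x,y)\to(-x,-y)$ combined with $(e^1,e^2)\to(-e^1,-e^2)$. This symmetry fixes the fields (2.5). It reverses the four Lorentz variations that mix $e^0,e^3$ with $e^1,e^2$, so their four Euler-Lagrange equations hold identically. The remaining four variations are those of $R,\theta,\chi,\eta$. Therefore every solution of the reduced equations solves the full equations.

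To evaluate the Lagrangian, write

$$(\partial f)^2=f_t^2-f_z^2,\qquad D_0=\cosh\eta\,\partial_t+\sinh\eta\,\partial_z,\qquad D_3=\sinh\eta\,\partial_t+\cosh\eta\,\partial_z$$

Since $de^1=2d\theta\wedge e^2$ and $de^2=-2d\theta\wedge e^1$, the first line of (2.3) equals $4|\rho|^3D_0\theta$.

In $g_0^2\,g_{JK}\langle dF^J,dF^K\rangle$, the indices 1 and 2 contribute $2(\partial R)^2+8R^2(\partial\theta)^2$. With $U=R\cosh\eta$ and $V=R\sinh\eta$, the indices 0 and 3 contribute

$$(U_t+V_z)^2-(U_z+V_t)^2=(\partial R)^2-R^2(\partial\eta)^2+2(U_tV_z-U_zV_t)$$

The last term is a divergence. Dropping it, we obtain for $\mathcal L=g_0^3L_g$:

$$\begin{aligned}\mathcal L={}&\tfrac{13}4(\partial R)^2+R^2\left[6(\partial\theta)^2+(\partial\chi)^2-\tfrac34(\partial\eta)^2-4m_0^2\right]\\&+4m_0R\,D_3(R\sin\chi)+R^3\left[4D_0\theta+2D_3\chi-4m_0\cos\chi\right]\end{aligned} \tag{2.6}$$

The Euler-Lagrange equations of (2.6) are semilinear wave equations. A smooth solution is therefore determined in the triangle $|z|+t\le t_*$, $t\ge0$, by its data on $|z|\le t_*$.

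The conserved electric current comes from translations of $\theta$:

$$g_0^3J^t=12R^2\theta_t+4R^3\cosh\eta,\qquad g_0^3J^z=-12R^2\theta_z+4R^3\sinh\eta \tag{2.7}$$

The plane wave at rest is

$$R=R_0=g_0\rho_0,\qquad\theta=mt,\qquad\chi=\eta=0 \tag{2.8}$$

where the equation for $R$ requires

$$m^2-\tfrac23m_0^2=R_0(m_0-m) \tag{2.9}$$

The positive root lies between $\sqrt{2/3}\,m_0$ and $m_0$. Formulas (2.9) and (2.7) reproduce the mass equation (4.5) and the current (4.10) of [3]. The other particle plane waves of [3] arise from (2.8) by Lorentz transformations and constant gauge transformations, so it suffices to study (2.8).

## 3. Instability for every nonzero Kaluza-Klein radius

In this section we compute the growth rate, follow the growth in the nonlinear equations, and then treat packets in three dimensions. Dots denote time derivatives.

**THEOREM 1**: For all positive $\delta_0$, $m_0$, and $\rho_0$, the plane wave (2.8) is unstable. Its linearized equations have a solution proportional to $e^{\Gamma t}$, with $\Gamma$ satisfying (1.2).

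**PROOF**: For fields independent of $z$, the Lagrangian (2.6) is even under $(\chi,\eta)\to(-\chi,-\eta)$. These two variables therefore decouple from $R$ and $\theta$ at linear order. With $C=R_0+2m_0$, their quadratic Lagrangian is $R_0^2$ times

$$\dot\chi^2-\tfrac34\dot\eta^2+2C\eta\dot\chi+2R_0m_0\chi^2+2R_0m\eta^2$$

which gives

$$\ddot\chi+C\dot\eta-2R_0m_0\chi=0,\qquad\tfrac34\ddot\eta+C\dot\chi+2R_0m\eta=0 \tag{3.1}$$

A solution proportional to $e^{\Gamma t}$ exists when

$$f(\Gamma)\equiv(\Gamma^2-2R_0m_0)\left(\tfrac34\Gamma^2+2R_0m\right)-C^2\Gamma^2=0 \tag{3.2}$$

Since $0<m<m_0$ and $C^2\ge8R_0m_0$,

$$f(C)<-\tfrac14C^2(C^2-2R_0m_0)<0$$

As $f$ is positive for large arguments, it has a root $\Gamma>C$. At this root, (3.2) gives $\Gamma^2-2R_0m_0<\frac43C^2$. Hence $\Gamma^2<\frac{19}{12}C^2$, and (1.2) follows.

The fields independent of $z$ obey a smooth autonomous system in $(R,\chi,\eta,\dot R,\dot\theta,\dot\chi,\dot\eta)$. The plane wave is an equilibrium of this system with a positive eigenvalue. By Lyapunov's theorem it is also nonlinearly unstable. **Q. E. D.**

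The next theorem shows that the growth does not saturate at an unobservable level. The disturbance is a small initial acceleration of the tetrad. It changes neither the initial bispinor nor the initial charge density.

**THEOREM 2**: Let $R_0\ge10^4m_0$ and $0<a\le R_0$, and put

$$t_*=\frac{2+\ln(R_0/a)}{R_0} \tag{3.3}$$

Take data of the form (2.5) that agree on $|z|\le t_*$ with those of (2.8), except that $\dot\eta=a$ there. The data are arbitrary elsewhere. Then at $z=0$, at some time not later than $t_*$, the solution has $\eta=1$ and $J^z/J^t>\frac14$.

**PROOF**: By the domain of dependence property we may take the fields independent of $z$. The Lagrangian (2.6) is homogeneous of degree four in $R$, $m_0$, and the derivatives. We may thus use units with $R_0=1$, so that $m_0\le10^{-4}$ and $a\le1$.

The energy

$$E=\tfrac{13}4\dot R^2+R^2\left(6\dot\theta^2+\dot\chi^2-\tfrac34\dot\eta^2+4m_0^2\right)+4m_0R^3\cos\chi$$

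and the charge

$$Q=12R^2\dot\theta+4R^3\cosh\eta=4+12m$$

are conserved. Using (2.9), the conservation of $E-mQ$ becomes

$$\begin{aligned}\tfrac34R^2\dot\eta^2={}&\tfrac34a^2+\tfrac{13}4\dot R^2+R^2\dot\chi^2+6R^2(\dot\theta-m)^2\\&+2(m_0-m)(R-1)^2(2R+1)-S\end{aligned} \tag{3.4}$$

where

$$S=4R^3\left[m_0(1-\cos\chi)+m(\cosh\eta-1)\right]$$

Only $-S$ can be negative on the right side of (3.4). We will show that $R^2\dot\chi^2$ dominates it.

Put $P=R^2\dot\chi+R^3\sinh\eta$. The equations for $\chi$ and $\eta$ are

$$\dot P=2m_0\left[R^3\sin\chi-R\cos\chi\,\frac d{dt}(R\sinh\eta)\right] \tag{3.5}$$

$$\frac32\frac d{dt}(R^2\dot\eta)=-4m_0R\cosh\eta\,\frac d{dt}(R\sin\chi)-R^3(4\dot\theta\sinh\eta+2\dot\chi\cosh\eta) \tag{3.6}$$

Let $[0,t_1)$ be the largest interval on which the solution exists, $\eta<1$, and

$$|\dot R|<\tfrac12R\dot\eta,\qquad|\dot\chi|<2\dot\eta,\qquad\eta<4\dot\eta \tag{3.7}$$

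These conditions hold at $t=0$. On this interval $\eta$ increases, $|\ln R|\le\eta/2$, and $|\chi|\le2\eta$. Formula (3.5) then gives

$$|\dot P|\le2m_0\left[8e^{3/2}+e\left(\cosh1+\tfrac12\sinh1\right)\right]\dot\eta\le84\,m_0\dot\eta$$

Since $P(0)=0$ and $R^3\ge e^{-3/2}$, we get $|P|\le84m_0\eta\le0.04R^3\sinh\eta$. Hence

$$|\dot\chi|\ge0.96\,R\sinh\eta \tag{3.8}$$

Also $1-\cos\chi\le2\sinh^2\eta$ and $\cosh\eta-1\le\frac12\sinh^2\eta$. With (3.8) and $R\ge e^{-1/2}$, these give

$$S\le10\,m_0R^3\sinh^2\eta\le0.01\,R^2\dot\chi^2$$

Substituting in (3.4), and using (3.8) again,

$$\dot\eta^2\ge\frac{a^2}{R^2}+\frac{13}3\frac{\dot R^2}{R^2}+1.32\,\dot\chi^2\ge e^{-\eta}(a^2+\eta^2) \tag{3.9}$$

Since $e^{\eta/2}\le1+\eta$ on $[0,1]$,

$$t_1\le\int_0^1\frac{1+\eta}{\sqrt{a^2+\eta^2}}\,d\eta\le\operatorname{arsinh}\frac1a+1<2+\ln\frac1a$$

The solution extends past $t_1$. Indeed, $Q$ bounds $\dot\theta$, so the right side of (3.6) is at most a constant times $1+\dot\eta$ in magnitude. This is integrable on $[0,t_1)$. Thus $\dot\eta$ is bounded, and by (3.7) so are $\dot R$ and $\dot\chi$.

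By (3.9), $\dot\eta$ stays away from zero, and

$$|\dot R|\le\sqrt{3/13}\,R\dot\eta,\qquad|\dot\chi|\le\dot\eta,\qquad\eta\le e^{1/2}\dot\eta$$

So the inequalities (3.7) remain strict at $t_1$, which forces $\eta(t_1)=1$. At that time (2.7) gives

$$\frac{J^z}{J^t}=\frac{R^3\sinh1}{1+3m}\ge\frac{e^{-3/2}\sinh1}{1.0003}>\frac14$$

**Q. E. D.**

Theorem 2 concerns one space dimension, as does the splitting calculation in [3]. We now allow any three-dimensional shape and spin distribution.

Suppose initial data are given for each $g_0$, bounded in $C^2$ near the origin uniformly in $g_0$. At the origin let $e^K=dx^K$, so that the packet is at rest there, and let $\rho$ have a fixed value $\rho_0\ne0$. Let $X$ denote the eight real fields consisting of $u+i\chi=\ln(\rho/\rho_0)$, the three rotation parameters $\boldsymbol\phi$ of the tetrad, and its three boost parameters $\boldsymbol\eta$. We write $\eta$ for the boost along $z$.

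We use units with $g_0|\rho_0|=1$. In these units $m_0$ tends to zero as $g_0\to\infty$, and so do the data $(X,\dot X)$ on every fixed ball.

**THEOREM 3**: For every $A>0$ there are $N$ and $\varepsilon_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$, and add $\varepsilon$ to the initial value of $\dot\eta$ on the ball $|\mathbf x|\le N$. Then for all sufficiently large $g_0$, no solution with these data satisfies $\|X\|_{C^3}\le A\varepsilon$ on the cylinder $|\mathbf x|\le N$, $0\le t\le\operatorname{arsinh}2A$.

**PROOF**: Suppose not. Then such solutions $X_j$ exist with $N=j$, with some $\varepsilon_j<1/j$, and with $g_0$ as large as we please. Choose $g_0$ so that $m_0$ and the undisturbed data on the ball are smaller than $\varepsilon_j/j$. By the Arzelà-Ascoli theorem, a subsequence of $X_j/\varepsilon_j$ converges locally in $C^2$ to a field $Y$ on the slab $0\le t\le\operatorname{arsinh}2A$.

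The field equations depend smoothly on $X$, its first two derivatives, and $m_0$. For $m_0=0$ they are solved by $X=0$. Hence $Y$ solves the equations linearized about that solution, which have constant coefficients. Its initial data vanish, except that $\dot\eta=1$.

By (2.4), the terms of the linearized Lagrangian that are quadratic in time derivatives are

$$\tfrac{13}4\dot u^2+\dot\chi^2+\tfrac32|\dot{\boldsymbol\phi}|^2-\tfrac34|\dot{\boldsymbol\eta}|^2$$

This form is nondegenerate, so the planes of constant $t$ are noncharacteristic. For constant coefficients, Holmgren's theorem states that a solution in a slab is determined by its Cauchy data on a noncharacteristic boundary plane [9].

Thus $Y$ is the solution of (3.1) with $C=1$ and $m=m_0=0$, for which

$$\eta=\frac{\sqrt3}2\sinh\frac{2t}{\sqrt3}\ge\sinh t$$

At the top of the slab $\eta\ge2A$, contradicting $|Y|\le A$. **Q. E. D.**

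Three observations follow from these theorems.

First, consider the electrons of [3], for which $\rho_0\approx10^5\ \mathrm m^{-1}$ and $m_0=2.6\times10^{12}\ \mathrm m^{-1}$. For any nonzero radius, $1/\Gamma$ is below $7\times10^{-22}$ s, while the flight lasts $7\times10^{-9}$ s. In the whole range $g_0\ge10^{17}$ left open in [3], we have $R_0\ge10^{22}\ \mathrm m^{-1}$ and Theorem 2 applies. Even for $a=10^{-100}\ \mathrm m^{-1}$, formula (3.3) gives $t_*<10^{-28}$ s. Stable propagation under the exact equations thus leaves only the Dirac limit $\delta_0=0$.

Second, one cannot remove the instability by cutting off the model at its compactification scale. By (1.1) and (1.2), for $g_0\ge1$,

$$\Gamma\delta_0<7(\rho_0+2m_0)\lambda_P\ll1$$

If instead the equations are trusted only up to the Planck frequency, the growing mode can be dismissed only when $\Gamma\lambda_P>1$. For the same electrons, this requires $g_0>4.6\times10^{29}$ and $\delta_0<2\times10^{-44}\lambda_P$.

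Third, the theorems do not forbid specially prepared solutions, such as the plane wave itself. One may postulate that only solutions without runaways occur. The next section bounds the radius under that postulate.

## 4. Measurement of the radius when runaways are discarded

In this section we derive the low-velocity equation, prove an inequality for its solutions, and apply the inequality to neutrons above a mirror.

Consider a slow fermion with Pauli spinor $\psi$ and density $n=\psi^\dagger\psi=4|\rho|^3$, normalized by $\int n=1$. As in [3], we work to first order in $m_0/(g_0|\rho|)$. We also work to leading order in the velocity.

The forms $F^1$ and $F^2$ then rotate into each other at the rate $2m_0$, and all other rates of change are small compared with $m_0$. Formula (2.4) reduces to $L_1=(6m_0^2-4m_0^2)|\rho|^2$. That is,

$$\frac{L_1}{g_0}=3b\,n^{2/3},\qquad b=\frac{m_0^2}{3\cdot2^{1/3}\,g_0} \tag{4.1}$$

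Let $z$ now be the height above a horizontal mirror, and let $a_E$ be the earth's gravitational acceleration. Adding (4.1) to the nonrelativistic form of $L_D$ gives

$$i\psi_t=-\frac1{2m_0}\nabla^2\psi+m_0a_Ez\,\psi-2b\,n^{-1/3}\psi,\qquad\psi|_{z=0}=0 \tag{4.2}$$

The nonlinear potential equals $-m_0^2/(3g_0|\rho|)$, which is the mass shift (4.7) of [3]. Unlike the modulation equations used there, (4.2) retains diffraction and interference. It is the only approximation to the dynamics that we make.

Extend $\psi$ by zero below the mirror, and let $p_i=\mathrm{Im}(\psi^\dagger\partial_i\psi)$. Equation (4.2) gives the balance laws

$$m_0n_t+\partial_ip_i=0,\qquad\partial_tp_i+\partial_j\Pi_{ij}=(\sigma-m_0a_En)\,\delta_{i3} \tag{4.3}$$

Here $\sigma=|\psi_z|^2\delta(z)/2m_0\ge0$, with $\psi_z$ taken from above, is the force density of the mirror, and

$$\Pi_{ij}=\frac1{m_0}\mathrm{Re}(\partial_i\psi^\dagger\partial_j\psi)-\frac1{4m_0}\partial_i\partial_jn+b\,n^{2/3}\delta_{ij} \tag{4.4}$$

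We consider solutions on $0\le t\le T$ with enough regularity and decay to integrate (4.3) by parts. A bar will denote the average over this time interval.

Suppose that at $t=0$ and $t=T$, for some constant vector $\mathbf v$,

$$\int|\mathbf p-m_0\mathbf vn|\le m_0w,\qquad\int|p_3|\le m_0w_z \tag{4.5}$$

By the Schwarz inequality, (4.5) holds if $w$ bounds the rms velocity spread and $w_z$ bounds the rms vertical velocity. For a height $h>0$, define

$$q=\overline{\int e^{-z/h}n},\qquad\ell^3=\frac{2\pi}{m_0^2\left[a_E+2(w+w_z)/T\right]} \tag{4.6}$$

Thus $q$ measures how much of the packet stays near the mirror.

**THEOREM 4**: For every such solution and every $h>0$,

$$g_0\ge\frac{m_0\,\ell\,q^{4/3}}{3\cdot2^{1/3}\,h\left[a_E(1-q)+2w_z/T\right]} \tag{4.7}$$

The same bound holds for an ensemble of solutions, with ensemble averages in (4.5) and in $q$.

**PROOF**: We first limit how concentrated the packet can remain, following [8]. Let $r=|\mathbf x-\mathbf y|$, and let $r_i$ and $r_{ij}$ be its derivatives in $\mathbf x$. Put

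$$M=\iint n(\mathbf y)\,r_i\,p_i(\mathbf x)\,d\mathbf x\,d\mathbf y$$

Since $r_i$ is odd under exchange of $\mathbf x$ and $\mathbf y$, we may replace $\mathbf p$ by $\mathbf p-m_0\mathbf vn$. Hence $|M|\le m_0w$ at both end times. For the same reason, gravity drops out of $\dot M$. By (4.3),

$$\dot M=\iint r_{ij}\left[n(\mathbf y)\Pi_{ij}(\mathbf x)-\frac{p_i(\mathbf x)p_j(\mathbf y)}{m_0}\right]+\iint n(\mathbf y)\,r_3\,\sigma(\mathbf x) \tag{4.8}$$

We estimate the contributions in turn.

The matrices $r_{ij}$ and $\mathrm{Re}(\partial_i\psi^\dagger\partial_j\psi)-p_ip_j/n$ are positive semidefinite. The first term of (4.4), together with the momentum product in (4.8), therefore contributes at least

$$\frac1{2m_0}\iint n(\mathbf x)n(\mathbf y)\,r_{ij}k_ik_j\ge0,\qquad\mathbf k=\frac{\mathbf p(\mathbf x)}{n(\mathbf x)}-\frac{\mathbf p(\mathbf y)}{n(\mathbf y)}$$

Since $\nabla^4r=-8\pi\delta(\mathbf x-\mathbf y)$, the second term of (4.4) contributes $(2\pi/m_0)\int n^2$. The third term contributes a nonnegative amount. The mirror term is at least $-\int\sigma$, and (4.3) gives $\int\sigma=m_0a_E+\frac d{dt}\int p_3$. Thus

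$$\frac d{dt}\left(M+\int p_3\right)\ge\frac{2\pi}{m_0}\int n^2-m_0a_E$$

Averaging over time gives

$$\overline{\int n^2}\le\ell^{-3} \tag{4.9}$$

We next limit the pressure that gravity can hold against the mirror. Put $B=\int(1-e^{-z/h})p_3$. The weight vanishes on the mirror, so (4.3) gives

$$\dot B=\frac1h\int e^{-z/h}\,\Pi_{33}-m_0a_E\int(1-e^{-z/h})\,n$$

Integration by parts shows that

$$\int e^{-z/h}\,\Pi_{33}=\frac1{m_0}\int\left|\partial_z(e^{-z/2h}\psi)\right|^2+b\int e^{-z/h}n^{2/3}$$

Since $|B|\le m_0w_z$ at both end times,

$$b\;\overline{\int e^{-z/h}n^{2/3}}\le m_0h\left[a_E(1-q)+2w_z/T\right] \tag{4.10}$$

Finally, Hölder's inequality gives

$$q\le\left(\overline{\int e^{-z/h}n^{2/3}}\right)^{3/4}\left(\overline{\int n^2}\right)^{1/4}$$

By (4.9), the left side of (4.10) is therefore at least $b\,\ell\,q^{4/3}$. Substituting $b$ from (4.1) proves (4.7). For an ensemble, average (4.9) and (4.10) first, and apply Hölder's inequality to the combined average. **Q. E. D.**

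Formula (4.7) contains neither a packet length nor a criterion for when a packet has split. It needs only the height distribution and upper bounds on the velocities.

Consider the experiment of Cronenberg et al. [6]. Neutrons with forward speeds between 5.6 and 9.5 m/s cross a mirror 20 cm long, placed between two slits about 30 μm high. The three lowest gravitational states have measured populations of 59.7%, 34.0%, and 6.3% behind the first slit, and no higher states were found. These populations correspond to a mean height of 12.3 μm and an rms vertical velocity of 0.011 m/s. Count rates in this kind of apparatus are about 0.02 per second [10], so the selected neutrons cross one at a time.

We apply Theorem 4 to the runs with the mirror at rest, under three assumptions.

1. The neutron is a Dirac particle of the model, as the proton is taken to be in [3].
2. Each packet spends $T=0.02$ s over the mirror, with $w+w_z\le4$ m/s. The forward speed lies within 2 m/s of its central value. The remainder is our allowance for sideways motion.
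3. During the crossing the ensemble mean height stays below 15 μm, and $w_z\le0.02$ m/s. These quantities are not monitored continuously. The assumption is supported by the transmission through the second slit, and by transition frequencies that agree with the linear theory to better than one percent [6].

Take $h=30$ μm. Jensen's inequality gives $q\ge e^{-1/2}>0.6$. With $\hbar/m_0=6.30\times10^{-8}\ \mathrm{m^2/s}$, formula (4.6) gives $\ell>3.9$ μm. The bracket in (4.7) is below $6\ \mathrm{m/s^2}$. Expressed as an acceleration, the neutron mass is $m_0c^3/\hbar=4.28\times10^{32}\ \mathrm{m/s^2}$. Formulas (4.7) and (1.1) then give

$$g_0>1.2\times10^{30},\qquad\delta_0<4\times10^{-45}\lambda_P \tag{4.11}$$

The expansion behind (4.2) is appropriate over the whole range $g_0\ge10^{17}$. In that range it requires only $n\gg5\times10^{-4}\ \mathrm m^{-3}$, far below the density of one neutron spread over the apparatus.

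The bound (4.11) is conditional on the three assumptions and is not a statistical confidence limit. It is, however, insensitive to the beam parameters. If we allow $q$ to be as low as 0.3, with $w_z=0.1$ m/s and $w+w_z=10$ m/s, then formula (4.7) still gives $g_0>10^{29}$ and $\delta_0<2\times10^{-43}\lambda_P$.
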